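\documentclass[12pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cl}{\mathrm{cl}}
\newcommand{\Inf}{\mathrm{Inf}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\zero}{\mathbf{0}}

\title{Local and approximate axioms for $q$-matroids}
\author{Claude}
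\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Jurrius and Pellikaan gave axioms for the independent spaces and for the bases of a $q$-matroid. We show that these axioms only have to be checked on intervals of length three and four, respectively, and that both lengths are optimal. Over finite fields we prove a stability theorem: a family that satisfies the axioms on all but a fraction $\eps$ of these intervals is within distance $\delta$ of one that satisfies them everywhere. Here $\eps$ depends only on $\delta$, and not on the dimension, the rank or the field. The proof also shows that every $q$-matroid over a finite field is close to one that is built from a rank metric code over an extension of bounded degree and a $q$-matroid of bounded rank.
\end{abstract}

Jurrius and Pellikaan \cite[Theorems 3.1 and 6.1]{JP} proved that a family of subspaces consists of the independent spaces of a $q$-matroid if and only if it satisfies four axioms (I1)--(I4), and they gave a similar description of the bases. Byrne, Ceria and Jurrius \cite{BCJ} added many equivalent systems, and Ceria and Jurrius \cite{CJ} brought the number of axioms for independent spaces and for bases down to three. All these systems for independent spaces and bases compare subspaces that can be far apart, and they give no information about a family that violates an axiom even once.

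This paper weakens the hypothesis in both respects. Theorem \ref{t-local} says that the axioms are needed only on intervals of length three in the subspace lattice, or of length four in the case of bases. Our main results, Theorem \ref{t-bases} for bases and Theorem \ref{t-indep} for independent spaces, say that if the axioms hold on \emph{most} of these intervals, then changing a small fraction of the subspaces makes them hold everywhere. The constants are uniform in the dimension, the rank and the size of the field. The repaired $q$-matroid is constructed from a rank metric code, so we also obtain an approximate converse to the theorem of \cite{JP} that such a code defines a $q$-matroid (Corollary \ref{c-structure}).

For a fixed rank and field we give an explicit polynomial relation between the two error rates (Theorem \ref{t-bounded}). For unbounded rank our proof gives no explicit relation, but we show that it cannot be polynomial (Theorem \ref{t-lower}).

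\section{Rank function}

We recall what we need from \cite{JP,BCJ}; the notion goes back to Crapo \cite{Crapo}. Throughout, $E$ is a vector space of finite dimension $n$ over a field $\F$, and a \emph{$d$-space} is a subspace of dimension $d$.

\begin{definition}
A \emph{$q$-matroid} $M$ on $E$ is given by an integer-valued function $r$ on the subspaces of $E$ such that
\begin{itemize}
\item[(r1)] $0\leq r(A)\leq\dim A$,
\item[(r2)] $r(A)\leq r(B)$ whenever $A\subseteq B$,
\item[(r3)] $r(A+B)+r(A\cap B)\leq r(A)+r(B)$.
\end{itemize}
The \emph{nullity} of $A$ is $\dim A-r(A)$ and its \emph{corank} is $s(A)=r(E)-r(A)$. A subspace is \emph{independent} if it has nullity $0$, \emph{spanning} if it has corank $0$, and a \emph{basis} if both hold.
\end{definition}

The \emph{closure} $\cl(A)$ is the largest subspace containing $A$ with the same rank, and $A$ is a \emph{flat} if $\cl(A)=A$. Intersections of flats are flats, and the rank is strictly increasing on flats. The flat $\cl(\zero)$ is the \emph{loop space}. The rank and closure of a list of vectors are those of its span.

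For $X\subseteq Y$, the \emph{minor} on $Y/X$ has rank function $A/X\mapsto r(A)-r(X)$. For $Y=E$ this is the contraction $M/X$. We place the \emph{dual} $M^*$ on the dual space $E^*$: the nullity of $D\subseteq E^*$ in $M^*$ is the corank in $M$ of the common kernel of $D$. The independent $d$-spaces of $M$ form a family $\cI_d(M)$, which for $d\leq r(E)$ is the family of bases of a truncation of $M$. If $\tau:E'\to E$ is linear, then $A\mapsto r(\tau A)$ defines a $q$-matroid on $E'$, the \emph{pullback} of $M$.

\begin{lemma}\label{l-min}
Let $f$ be a function from the subspaces of $E$ to the nonnegative integers that satisfies (r2) and (r3), and suppose $f(B)-f(A)\leq\dim B-\dim A$ for $A\subseteq B$. Then $r(A)=\min\{\dim A,f(A)\}$ defines a $q$-matroid.
\end{lemma}
\begin{proof}
Only (r3) needs an argument, and only when $r(A)=\dim A$ and $r(B)=f(B)$. Then
\[ f(A+B)+\dim(A\cap B)\leq f(B)+\dim(A+B)-\dim B+\dim(A\cap B), \]
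and the right side equals $r(B)+r(A)$.
\end{proof}

\section{Intervals}

For $X\subseteq Y$, the \emph{interval} $[X,Y]$ consists of the subspaces between $X$ and $Y$. Its \emph{length} is $\dim Y/X$. We identify it with the lattice of subspaces of $Y/X$.

\begin{definition}
Let $\cI$ be a family of subspaces. An interval $[X,Y]$ is \emph{good} for $\cI$ if $\cI\cap[X,Y]$ is empty or is the family of independent spaces of a $q$-matroid on $Y/X$.

Let $\cB$ be a family of $k$-spaces. An interval $[X,Y]$ with $\dim X\leq k\leq\dim Y$ is \emph{good} for $\cB$ if $\cB\cap[X,Y]$ is empty or is the family of bases of a $q$-matroid on $Y/X$. It is a \emph{window} if $\dim X=\max\{k-2,0\}$ and $\dim Y=\min\{k+2,n\}$. In both settings, an interval that is not good is \emph{bad}.
\end{definition}

So a good interval is one on which the family is empty or satisfies the axioms of \cite{JP}. Taking minors shows that subintervals of good intervals are good.

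\begin{theorem}\label{t-local}
Let $\F$ be any field.
\begin{itemize}
\item[(a)] A nonempty family $\cI$ is the family of independent spaces of a $q$-matroid if and only if all intervals of length at most $3$ are good.
\item[(b)] A nonempty family $\cB$ of $k$-spaces is the family of bases of a $q$-matroid if and only if all windows are good.
\end{itemize}
\end{theorem}

Local axioms are known for the rank function of a $q$-matroid, see \cite{BoCJ,CJsum}. Part (a) is a $q$-analogue of the local augmentation axiom for matroids \cite[Chapter 39]{Schrijver}. The statement for sets that corresponds to (b) is false, as the family $\{\{1,2,3\},\{4,5,6\}\}$ shows. For sets one has to exclude a further configuration on $6,8,10,\ldots$ elements; see Calvert, Dermenjian, Fink and Smith \cite{CDFS}. The next two examples show that the intervals in the theorem cannot be shortened.

\begin{example}
Fix a $1$-space $p$ in $\F^3$. Let $\cI$ consist of $\zero$, all $1$-spaces, and the $2$-spaces not containing $p$. On $[\zero,Y]$ with $\dim Y=2$ we see a uniform $q$-matroid. On $[x,E]$ with $\dim x=1$ we see the $q$-matroid of rank $0$ if $x=p$, and one of rank $1$ with a single loop otherwise. So all intervals of length $2$ are good. But $\cI$ has maximal members of different dimensions.
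\end{example}

\begin{example}
Give $E$ a nondegenerate alternating form, with $n\geq4$, and let $\cB$ consist of the $2$-spaces on which the form is nonzero. The members through a $1$-space $x$ are the $2$-spaces through $x$ that are not in $x^\perp$. On a $3$-space the form is either zero or has a radical of dimension $1$, and in the second case the members are the $2$-spaces that avoid the radical. So $[X,Y]$ is good whenever $\dim X\geq k-1$ or $\dim Y\leq k+1$. But $\cB$ does not define a $q$-matroid, since the closure of $x$ would be $x^\perp$, which contains a member of $\cB$.
\end{example}

The reason that subspaces behave better than sets is that a vector space is never the union of two proper subspaces.

\begin{proof}[Proof (Theorem \ref{t-local})]
The conditions are clearly necessary. We prove sufficiency in both cases together, by induction on $n$. Write $\cF$ for $\cI$ or $\cB$. In case (a), the intervals of length $1$ show that $\cI$ is closed under taking subspaces. Call $A$ \emph{admissible} if $A\in\cI$ in case (a), and if $A$ has codimension $1$ in a member of $\cB$ in case (b). For admissible $A$ put
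\[ H(A)=A\cup\{v\in E:A+\langle v\rangle\notin\cF\}. \]
This is a subspace. Indeed, let $v,w\in H(A)$ be linearly independent modulo $A$. The interval $[A,A+\langle v,w\rangle]$ is good and the loops of a $q$-matroid form a subspace, so $A+\langle v,w\rangle\subseteq H(A)$.

$\bullet$ Part 1. We show that $H=H(A)$ contains no $J\in\cF$ with $\dim J=\dim A+1$. Suppose it does. The case $\dim A=0$ contradicts the definition of $H$. If $\dim A=1$, consider the good interval $[\zero,A+J]$ in case (a), or $[\zero,B+J]$ with $A\subseteq B\in\cB$ in case (b). In its $q$-matroid, $J$ has rank $2$ and lies in the closure of $A$, which is impossible.

Let $\dim A\geq2$. If $x\neq0$ lies in a member of $\cF$, then by induction the members containing $x$ define a $q$-matroid $M_x$ on $E/\langle x\rangle$. Let $O_x\subseteq E$ be the preimage of its loop space. Pick nonzero $y\in J$ and $z\in A$. Since $J\not\subseteq O_y$ and $A\not\subseteq O_z$, there is an $x\in H$ outside $O_y\cup O_z$.

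In $M_y$ the vector $x$ is not a loop, and $H/\langle y\rangle$ has rank at least $\dim J-1$. So there is a $J'\in\cF$ with $x\in J'\subseteq H$ and $\dim J'=\dim J$. In $M_z$ the vector $x$ is not a loop, and $H/\langle z\rangle$ is the closure of the independent space $A/\langle z\rangle$. So there is an admissible $A'$ containing $x$ and $z$, with $\dim A'=\dim A$ and $H(A')=H$. Now in $M_x$ the closure of $A'/\langle x\rangle$ contains the larger independent space $J'/\langle x\rangle$, a contradiction.

$\bullet$ Part 2. What we have proved is essentially the axiom (nI3) or (nB3) of \cite{CJ}, but it is quick to finish directly. Consider the sets of vectors that are a linear basis of some member of $\cF$. By Part 1 they satisfy the augmentation axiom in case (a) and the basis exchange axiom in case (b). So they define an ordinary matroid of finite rank on the set $E$. Its hyperplanes have the form $H(A)$, so all its flats are subspaces, and every set has the same rank as its linear span. Hence its rank function, restricted to subspaces, satisfies (r1)--(r3). The independent spaces, or the bases, of this $q$-matroid are the members of $\cF$.
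\end{proof}

\section{Rank metric codes}

From now on $\F=\F_q$. Let $L$ be a finite extension of $\F$. A \emph{rank metric code} is an $L$-subspace $C$ of $\Hom_\F(E,L)\cong L^n$. For a subspace $A$ of $E$, let $C(A)$ be the subcode of words that vanish on $A$. By \cite[Section 4]{JP}, the function $\dim_LC-\dim_LC(A)$ defines a $q$-matroid $M(C)$ of rank $\dim_LC$. We extend this construction by putting a second $q$-matroid on the code itself.

\begin{proposition}\label{p-code}
Let $N$ be a $q$-matroid on the $L$-vector space $C$, with nullity function $\nu$, and let $\nu(C)\leq k\leq n$. Then
\[ r(A)=\min\{\dim A,\ k-\nu(C(A))\} \]
defines a $q$-matroid $M_k(C,N)$ of rank $k$ on $E$. A $k$-space $B$ is a basis if and only if $C(B)$ is independent in $N$.
\end{proposition}
\begin{proof}
The function $\nu$ is increasing and supermodular. We have $C(A)\cap C(B)=C(A+B)$ and $C(A)+C(B)\subseteq C(A\cap B)$, so $k-\nu(C(A))$ satisfies (r2) and (r3). Adding a vector to $A$ lowers $\dim_LC(A)$, and hence $\nu(C(A))$, by at most one. Now apply Lemma \ref{l-min}.
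\end{proof}

\begin{example}
If $C=\zero$, then $M_k(C,N)$ is the uniform $q$-matroid $U_{k,n}$. If $N$ has rank $0$ and $k=\dim_LC$, then it is $M(C)$.
\end{example}

\section{Random subspaces}

Random objects are uniformly distributed unless we say otherwise. The \emph{density} of a family of $k$-spaces is the probability that a random $k$-space belongs to it. It is at least the probability that $k$ random vectors span a member. The \emph{distance} between two families is the density of their symmetric difference, and they are \emph{$\delta$-close} if it is at most $\delta$. When we speak of distance, a $q$-matroid stands for its family of bases.

\begin{definition}
The \emph{defect} of a family of $k$-spaces is the fraction of windows that are bad.
\end{definition}

\begin{lemma}\label{l-density}
Let $M$ and $M'$ be $q$-matroids on $E$, and let $M$ have rank $k$.
\begin{itemize}
\item[(a)] For $d\leq k$, the probability that $d$ random vectors have rank $d$ is at least $\max\{1/4,\,1-q^{d-k}/(q-1)\}$. The same holds for a random $d$-space.
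\item[(b)] For $d\geq k$, a random $d$-space is spanning with probability at least $1-q^{k-d}$.
\item[(c)] If $M$ and $M'$ have rank at least $e$ and $d\leq e$, then the distance between $\cI_d(M)$ and $\cI_d(M')$ is at most four times that between $\cI_e(M)$ and $\cI_e(M')$.
\item[(d)] If $M'$ has rank $k$ and distance less than $q^{-km}/16$ from $M$, then the two rank functions agree on all subspaces of codimension at most $m$.
\end{itemize}
\end{lemma}
\begin{proof}
A flat of corank $i$ has codimension at least $i$. So the probability in (a) is at least $\prod_{i=k-d+1}^k(1-q^{-i})$, which gives both bounds. Part (b) follows from (a) for $M^*$.

For (c), let a $d$-space be independent in exactly one of $M,M'$. By (a) for the contraction, at least a quarter of the $e$-spaces containing it are independent in that $q$-matroid. None is independent in the other.

For (d), suppose $H$ has codimension at most $m$ and, say, $i=r(H)>r'(H)$. Choose $k$ random vectors. With probability at least $q^{-km}\cdot\frac14\cdot\frac14$, the first $i$ lie in $H$ and all $k$ span a basis of $M$. This span is dependent in $M'$.
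\end{proof}

Given an integer $t\geq1$, call a flat \emph{large} if it has codimension at most $t$, and let $P(M)$ be the intersection of the large flats of $M$. The next lemma says that most non-bases of $M$ can be seen in $M/P(M)$.

\begin{lemma}\label{l-large}
Let $M$ have rank $k$ and let $P=P(M)$.
\begin{itemize}
\item[(a)] If $Q$ is an intersection of large flats, then $\dim Q/P\leq t(s(P)-s(Q))$. In particular, $P$ has codimension at most $tk$.
\item[(b)] The bases of $M$ are $q^{-t}$-close to the family of $k$-spaces $B$ for which $B+P$ is spanning.
\end{itemize}
\end{lemma}
\begin{proof}
For (a), go from $Q$ to $P$ by intersecting with one large flat at a time. Each proper step raises the corank and lowers the dimension by at most $t$.

For (b), suppose $B+P$ is spanning but $B$ is not a basis. Then $\cl(B)$ is not large. Fix a minimal dependent subspace $D\subseteq B$. A random hyperplane $A$ of $B$ does not contain $D$ with probability at least $1/2$. In that case $r(A\cap D)=r(D)$, so (r3) gives $\cl(A)=\cl(B)$. On the other hand, if $A$ is a $(k-1)$-space whose closure is not large, then a random $k$-space through $A$ lies in $\cl(A)$ with probability at most $q^{-t-1}$. So the spaces $B$ in question have density at most $2q^{-t-1}\leq q^{-t}$.
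\end{proof}

Our bounds are independent of the rank because Grassmann graphs are expanders. Expansion in these graphs has been used in a similar spirit for agreement tests \cite{DD} and for Reed--Muller codes \cite{KM}.

\begin{lemma}\label{l-expand}
Let $\cF$ be a family of $d$-spaces of density $p$, with $d\geq1$.
\begin{itemize}
\item[(a)] For a random $(d-j)$-space $Z$, the density of $\cF$ among the $d$-spaces containing $Z$ has variance at most $q^{-j}$.
\item[(b)] Let $Z$ be a random $(d-1)$-space, and choose $d$-spaces $X,X'\supseteq Z$ independently at random. Then $\Pr[X\in\cF,\ X'\notin\cF]\geq p(1-p)/2$.
\end{itemize}
\end{lemma}
\begin{proof}
Write $[i]=(q^i-1)/(q-1)$. The Grassmann graph on the $d$-spaces has eigenvalues $q^{i+1}[d-i][n-d-i]-[i]$ for $0\leq i\leq\min\{d,n-d\}$, where $i=0$ belongs to the constant functions \cite[Theorem 9.3.3]{BCN}. The transition matrix from $X$ to $X'$ is obtained from the adjacency matrix by adding $[d]$ times the identity and dividing by $[d][n-d+1]$. So its eigenvalues are
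\[ \frac{q^i[d-i][n-d+1-i]}{[d][n-d+1]}\leq q^{-i}. \]
Hence, if $f$ is a function on $d$-spaces and $g(Z)$ is its average over those containing $Z$, then $\Var g\leq(\Var f)/q$. Iterating gives (a). For the indicator $f$ of $\cF$, the probability in (b) is $\Var f-\Var g$.
\end{proof}

In the next lemma we consider a sequence of instances. An event holds \emph{whp} if its probability tends to $1$.

\begin{lemma}\label{l-glue}
Fix $q$ and $h$, and let $d\geq1$ and $n-d\to\infty$. Let $\Omega$ be the set of surjective linear maps $E\to\F^h$, and $\Omega_X$ the set of those vanishing on $X$. Suppose every space $X$ of dimension $d$ or $d-1$ is given a set $T(X)\subseteq\Omega_X$, with $|T(X)|\leq m$ if $\dim X=d$. Suppose that whp $T(X)=T(Z)\cap\Omega_X$ for a random pair $Z\subset X$ of these dimensions. Put
\[ p(\lambda)=\Pr[\lambda\in T(X)\mid\lambda\in\Omega_X],\qquad T=\{\lambda\in\Omega:p(\lambda)>1/2\}, \]
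where $X$ is a random $d$-space. Then $\Ex\,|T(X)\triangle(T\cap\Omega_X)|=o(m)$.
\end{lemma}
\begin{proof}
For each $\lambda\in\Omega$ we have
\begin{equation}\label{e-alpha}
\alpha:=\Pr[\lambda\in\Omega_X]=\prod_{i=0}^{h-1}\frac{q^{n-d-i}-1}{q^{n-i}-1}=(1+o(1))\,q^{-hd}.
\end{equation}
Choose $Z,X,X'$ as in Lemma \ref{l-expand}(b). Then $\alpha':=\Pr[\lambda\in\Omega_X\cap\Omega_{X'}]=(q^{-h}+o(1))\alpha$. Applying that lemma inside $\ker\lambda$, for each $\lambda$, we get
\begin{align*}
\Ex\,|T(X)\triangle(T\cap\Omega_X)|&\leq2\alpha\sum_\lambda p(\lambda)(1-p(\lambda))\\
&\leq\frac{4\alpha}{\alpha'}\,\Ex\,|(T(X)\cap\Omega_{X'})\setminus T(X')|.
\end{align*}
The last set has at most $m$ elements. It is empty whp, because whp $T(X)\subseteq T(Z)$ and $T(Z)\cap\Omega_{X'}=T(X')$.
\end{proof}

\section{Bounded rank}

We first prove stability with constants that depend on the rank.

\begin{theorem}\label{t-bounded}
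Let $k,t\geq1$. A family $\cB$ of $k$-spaces with defect at most $\frac18q^{-(k+2)^2(t+2)}$ is $100ktq^{-t}$-close to the empty family or to a $q$-matroid of rank $k$. In particular, for fixed $k$ and $q$, defect $\eps$ implies distance $O(\eps^{1/(k+3)^2})$.
\end{theorem}

The plan is to show that membership of $B$ in $\cB$ mostly depends on the image of $B$ in a small quotient of $E$. We detect this through influences, as is usual in testing Fourier dimension \cite{GOSSW}.

\begin{proof}
Put $m=(k+2)(t+2)$. An $m$-space contains at most $q^{(k+2)m}$ windows. If $n\leq m$, there is no bad window and Theorem \ref{t-local} applies. So let $n>m$. By the same theorem, $[\zero,Y]$ is good for at least $7/8$ of the $m$-spaces $Y$.

Let $f:E^k\to\{0,1\}$ indicate the tuples that span a member of $\cB$. For $z\in E$, define
\[ \Inf_f(z)=\Pr[f(v_1+a_1z,\ldots,v_k+a_kz)\neq f(v_1,\ldots,v_k)], \]
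with $v\in E^k$ and $a\in\F^k$ random. The characters of $E^k$ are indexed by the tuples $\xi\in(E^*)^k$, which we view as linear maps $E\to\F^k$. For a subspace $P$, let $\omega(P)$ be the sum of $|\hat f(\xi)|^2$ over all $\xi$ that do not vanish on $P$. By Parseval's identity, if $v$ is random and $v'$ is random in $v+P^k$, then
\begin{equation}\label{e-parseval}
\Pr[f(v)\neq f(v')]=2\omega(P).
\end{equation}
In particular, $\Inf_f(z)=2\omega(\langle z\rangle)$.

$\bullet$ Part 1. We show that $\Inf_f(z)\leq5q^{-t}$ for at least a fraction $q^{-kt}/2$ of all $z$. Choose a random linear map $\tau:\F^m\to E$ and a random $u\in\F^m$, and put $f_\tau(u_1,\ldots,u_k)=f(\tau u_1,\ldots,\tau u_k)$. The image of $\tau$ lies in a random $m$-space. So with probability at least $7/8$, the function $f_\tau$ is zero or indicates the bases of a pullback $M_\tau$.

In the second case, Lemma \ref{l-large}(b) shows that $f_\tau$ differs on at most a fraction $q^{-t}+q^{k-m}\leq2q^{-t}$ of the tuples from a function of the $u_i$ modulo $P(M_\tau)$. So $\Inf_{f_\tau}(u)\leq4q^{-t}$ for $u\in P(M_\tau)$. By Lemma \ref{l-large}(a), we conclude that
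\[ \Pr[\Inf_{f_\tau}(u)\leq4q^{-t}]\geq\tfrac78q^{-kt}. \]

Next, $\Inf_{f_\tau}(u)-\Inf_f(\tau u)$ is the average over $u_1,\ldots,u_k$ of $g(\tau u,\tau u_1,\ldots,\tau u_k)$, for a function $g$ with $|g|\leq1$ such that $g(z,\cdot)$ has mean zero for every $z$. Expand the square of this average using a second tuple $u_1',\ldots,u_k'$. If $u$, the $u_i$ and the $u_i'$ are linearly independent, then their images are independent random vectors and the term has expectation zero. So the mean square is at most $q^{2k+1-m}$, and the difference exceeds $q^{-t}$ in absolute value with probability at most $q^{2t+2k+1-m}\leq q^{-kt}/8$. Also $\Pr[u=0]\leq q^{-kt}/8$. Since $\tau u$ is uniform for $u\neq0$, the claim follows.

$\bullet$ Part 2. Put $\ell=kt+3$ and $\theta=5\ell q^{-t}$. We show that some $P$ of codimension less than $\ell$ has $\omega(P)\leq\theta$. If not, construct a random chain $E=P_0\supset\cdots\supset P_\ell$ as follows. Choose a $\xi$ that does not vanish on $P_i$, with probability $|\hat f(\xi)|^2/\omega(P_i)$. Let $P_{i+1}$ be the kernel in $P_i$ of a coordinate of $\xi$ that is nonzero on $P_i$.

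If $\Inf_f(z)\leq5q^{-t}$, then at each step $\xi(z)\neq0$ with probability at most $1/(2\ell)$. So $z\in P_\ell$ with probability at least $1/2$. By Part 1, the expected fraction of vectors in $P_\ell$ is at least $q^{-kt}/4$. But this fraction is $q^{-\ell}\leq q^{-kt}/8$.

$\bullet$ Part 3. Shrink $P$ to codimension $m$; this does not increase $\omega(P)$. Let $Y$ be a random complement of $P$, and let $\pi$ be the projection onto $Y$ along $P$. At least a quarter of the $m$-spaces are complements of $P$, so $[\zero,Y]$ is good with probability at least $1/2$.

If $v_1,\ldots,v_k$ are linearly independent modulo $P$, then $\pi v$ is uniform in $v+P^k$. So \eqref{e-parseval} gives $\Pr[f(\pi v)\neq f(v)]\leq2\theta+q^{-t}$. Hence there is a $Y$ with $[\zero,Y]$ good for which this probability, over $v$ alone, is at most $4\theta+2q^{-t}\leq82ktq^{-t}$. The function $v\mapsto f(\pi v)$ is then zero or indicates the bases of a pullback along $\pi$. Since $k$ random vectors are linearly independent with probability at least $15/16$, the theorem follows.
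\end{proof}

\section{The kernel}

When the rank grows, the codimension of $P(M)$ can grow faster than the rank.

\begin{example}\label{ex-field}
Let $[L:\F]=c\leq t$, let $E=L^k$ viewed as an $\F$-space, and let $r(A)$ be the dimension of the $L$-span of $A$. This is $M(C)$, where $C$ is the $L$-dual of $E$. Its flats are the $L$-subspaces, so $P(M)=\zero$ has codimension $ck$. For large $k$, at least about a fraction $q^{-c}$ of the $k$-spaces are dependent.
\end{example}

We will have to recognize such an extension field from the $q$-matroid alone. The tool is André's kernel of a spread \cite{Andre}. The proposition below is an approximate form of the classical fact that geometric spreads are Desarguesian, see \cite{BC}.

\begin{definition}
Let $M$ be a $q$-matroid on $V$ with loop space $\zero$. Its \emph{kernel} $K(M)$ is the ring of additive maps $\varphi:V\to V$ with $\varphi(v)\in\cl(v)$ for all $v\in V$.
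\end{definition}

\begin{proposition}\label{p-kernel}
There is an absolute constant $\eta>0$ with the following property. Let $M$ have loop space $\zero$, and suppose that with probability at least $1-\eta$ three random vectors satisfy
\[ r(u,v,w)=3,\qquad\dim\cl(u)=c,\qquad\dim\cl(u,v)=2c. \]
Then $K=K(M)$ is an extension field of $\F$ of degree $c$. Every subspace has the same rank as its $K$-span, and the restriction of $r$ to $K$-subspaces is a $q$-matroid over $K$.
\end{proposition}

We use the linearity test of Blum, Luby and Rubinfeld \cite{BLR}. It says that if a map $\theta$ between finite abelian groups satisfies $\theta(v+w)=\theta(v)+\theta(w)$ for all but a fraction $\gamma$ of the pairs, then it agrees with a homomorphism outside a fraction $O(\gamma)$ of the points, with an absolute implied constant.

\begin{proof}
By (r3), if $r(u,v)=2$ then $\cl(u)\cap\cl(v)=\zero$. Likewise, if $r(u,v,w)=3$ then
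\begin{equation}\label{e-meet}
\cl(u)\cap\cl(v,w)=\zero,\qquad\cl(u,v)\cap\cl(u,w)=\cl(u).
\end{equation}

Suppose $\varphi\in K$ and $\varphi(v)=0$ with $v\neq0$. For $w\notin\cl(v)$ we get $\varphi(w)=\varphi(v+w)\in\cl(w)\cap\cl(v+w)=\zero$. These $w$ generate $V$ additively, so $\varphi=0$. Hence $K$ is a finite ring without zero divisors, so it is a field by Wedderburn's theorem. It contains $\F$. Evaluation at a vector $u\neq0$ with $\dim\cl(u)=c$ shows that $|K|\leq q^c$.

Call $(u,v)$ \emph{regular} if $r(u,v)=2$, the closures of $u$, $v$ and $u+v$ have dimension $c$, and $\dim\cl(u,v)=2c$. Then $\cl(u+v)$ lies in $\cl(u)\oplus\cl(v)$ and meets both summands trivially. So it is the graph of an isomorphism $\theta_v:\cl(u)\to\cl(v)$. Fix $u$ such that, for all but a fraction $O(\eta)$ of the pairs $(v,w)$, we have $r(u,v,w)=3$ and the pairs $(u,v)$, $(u,w)$, $(u,v+w)$ are regular. Put $\theta_v=0$ if $(u,v)$ is not regular.

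For such $v,w$ and for $x\in\cl(u)$ we have, by \eqref{e-meet},
\[ x+\theta_vx+\theta_wx\in\cl(u+v,w)\cap\cl(u+w,v)=\cl(u+v+w). \]
The last space is the graph of $\theta_{v+w}$, and $\cl(u)\cap\cl(v,w)=\zero$. So $\theta_{v+w}=\theta_v+\theta_w$. By the linearity test there is an additive map $\Phi:V\to\Hom_\F(\cl(u),V)$ with $\Phi(v)=\theta_v$ for all but a fraction $O(\eta)$ of the $v$.

For $x\in\cl(u)$ put $\varphi_x(v)=\Phi(v)(x)$. These $q^c$ additive maps are distinct, because some $\Phi(v)$ is injective. We show that they lie in $K$. Let $v\neq0$ be arbitrary. Random $w,w'$ satisfy $r(v,w,w')=3$ with probability at least $1/4$. So for small $\eta$ we can choose them such that, in addition, $\Phi$ and $\theta$ agree at $w$, $v+w$, $w'$ and $v+w'$. Then $\varphi_x(v)=\varphi_x(v+w)-\varphi_x(w)\in\cl(v,w)$, and similarly $\varphi_x(v)\in\cl(v,w')$. By \eqref{e-meet}, $\varphi_x(v)\in\cl(v)$. So $|K|=q^c$.

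Finally, all flats are $K$-subspaces, so taking the $K$-span preserves the rank. In particular the rank of a $K$-subspace is at most its dimension over $K$. This is (r1), and (r2) and (r3) are inherited.
\end{proof}

\section{Bases}

We can now remove the dependence on the rank and on the field.

\begin{theorem}\label{t-bases}
For every $\delta\in(0,1)$ there are $\eps>0$ and an integer $R$ such that the following holds for all $q$, $n$ and $k$. Every family $\cB$ of $k$-spaces of $\F_q^n$ with defect at most $\eps$ is $\delta$-close to the empty family or to the family of bases of a $q$-matroid of rank $k$. This $q$-matroid can be chosen of the form $M_k(C,N)$, where $N$ has rank at most $R$ and $C$ is a code over an extension of degree at most $\lceil\log_q(4/\delta)\rceil$.
\end{theorem}

The empty family has defect $0$, so it has to be allowed. By Lemma \ref{l-density}(a) it has distance at least $1/4$ from every $q$-matroid. So even for families of defect $0$ the theorem gives new information.

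\begin{corollary}\label{c-structure}
For every $\delta\in(0,1/4)$ there is an $R$ such that every $q$-matroid of any rank $k$ over any finite field $\F_q$ is $\delta$-close to some $M_k(C,N)$, where $N$ has rank at most $R$ and $C$ is a code over an extension of degree at most $\lceil\log_q(4/\delta)\rceil$.
\end{corollary}

This contrasts with the theorem of Degen and K\"uhne \cite{DK} that almost no $q$-matroid is exactly of the form $M(C)$.

\begin{proof}[Proof (Theorem \ref{t-bases})]
Suppose the theorem fails for $\delta$. Then for each $i\geq1$ there is a family $\cB=\cB_i$ with defect at most $1/i$ for which the conclusion fails with $R=i$. We suppress the index $i$. The notations $o(1)$ and whp refer to $i\to\infty$, and we pass to subsequences freely. Large flats are defined with $t=\lceil\log_q(4/\delta)\rceil$. We reach a contradiction in six parts.
\begin{enumerate}
\item We may assume that $q$ is fixed and $k\to\infty$.
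\item The members of $\cB$ through a random $(k-j)$-space $X$ are close to a $q$-matroid $M_X$ of rank $j$.
\item The dimension and rank of $M_X/P(M_X)$ are eventually linear in $j$.
\item This forces a field structure, which gives a set of codewords at $X$.
\item These codewords fit together in one code $C$.
\item The $q$-matroids $M_X$ fit together in one $q$-matroid $N$ on $C$.
\end{enumerate}

$\bullet$ Part 1. The family $\cB$ is not $\delta$-close to the empty family or to $U_{k,n}$. So its density $p$ lies in $(\delta,1-\delta)$, and $0<k<n$. Choose $Z,X,X'$ as in Lemma \ref{l-expand}(b) with $d=k$, and choose a random window containing them. This window is uniform, and $X'$ is uniform among its $k$-spaces. In a good window that meets $\cB$, at most a fraction $1/(q-1)$ of the $k$-spaces lie outside $\cB$, by Lemma \ref{l-density}(a). Hence
\begin{equation}\label{e-largeq}
\frac{p(1-p)}{2}\leq\frac1i+\frac1{q-1}.
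\end{equation}
So $q$ is bounded, and we may assume that $q$ and $t$ are fixed.

Suppose $k$ is constant along a subsequence. By Theorem \ref{t-bounded}, $\cB$ is $o(1)$-close to a $q$-matroid $M$. Take $L=\F$, let $C\subseteq E^*$ be the annihilator of $P(M)$, and let $N=(M/P(M))^*$. Then $C(B)$ is independent in $N$ if and only if $B+P(M)$ is spanning. By Lemma \ref{l-large}, $N$ has rank at most $tk$ and $M_k(C,N)$ is $q^{-t}$-close to $M$. This is a contradiction, so $k\to\infty$.

\medskip
$\bullet$ Part 2. The \emph{depth} of a subspace $X$ is $k-\dim X$. For $X$ of depth $j\geq2$, let $\cB_X=\cB\cap[X,E]$, a family of $j$-spaces of $E/X$. Let $M_X$ be a $q$-matroid of rank $j$ on $E/X$ that is closest to $\cB_X$. We view its subspaces as subspaces of $E$ containing $X$, and write $s_X$ for its corank function. Put
\[ P(X)=P(M_X),\qquad w(X)=\dim E/P(X),\qquad s(X)=s_X(P(X)). \]
Then $s(X)\leq j$ and $s(X)\leq w(X)\leq tj$.

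An \emph{edge} is a pair $Z\subset X$ of depths $j+1$ and $j$. It is \emph{coherent} if $s_Z$ and $s_X$ agree on all subspaces that contain $X$ and have codimension at most $tj$. In that case the large flats of $M_X$ are the large flats of $M_Z$ that contain $X$. Hence $P(Z)\subseteq P(X)$, and $M_X/P(X)=M_Z/P(X)$.

We claim that for fixed $j\geq2$ a random edge has the following properties, except with probability $O(q^{-j})+o(1)$. In this part and the next, implied constants depend only on $q$ and $\delta$.
\begin{itemize}
\item[(i)] $\cB_X$ is $o(1)$-close to $M_X$.
\item[(ii)] $s(X)\geq j-t$.
\item[(iii)] The edge is coherent.
\end{itemize}
The average defect of $\cB_X$ equals the defect of $\cB$. So by Markov's inequality and Theorem \ref{t-bounded}, whp $\cB_X$ is $o(1)$-close to the empty family or to $M_X$. By Lemma \ref{l-expand}(a), its density is within $\delta/4$ of $p$, except with probability $O(q^{-j})$. This gives (i). It also shows that the non-bases of $M_X$ have density more than $\delta/2\geq2q^{-t}$.

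On the other hand, their density is at most $q^{-t}+q^{s(X)-j}$. This follows from Lemma \ref{l-large}(b), and from Lemma \ref{l-density}(b) applied to the pullback of $M_X/P(X)$ to $E/X$, which has rank $s(X)$. This gives (ii).

For (iii), note that $X/Z$ is a loop of $M_Z$ with probability at most $q^{-j}$. If it is not a loop, then the bases of $M_Z/X$ are the bases of $M_Z$ containing $X$. By (i) at both depths and Markov's inequality, $M_Z/X$ is $o(1)$-close to $\cB_X$ and to $M_X$, except with probability $O(q^{-j})+o(1)$. Now apply Lemma \ref{l-density}(d).

\medskip
$\bullet$ Part 3. A \emph{diamond} at depth $j\geq3$ consists of distinct spaces $X_1,X_1'$ of depth $j$ such that $X_0=X_1\cap X_1'$ has depth $j+1$, together with $X_0$ and $X_2=X_1+X_1'$. Call it \emph{regular} if its four edges are coherent and $X_1'\not\subseteq P(X_1)$. Given $X_0$ and $X_1$, the last condition fails with probability at most $q^{-w(X_1)}$. So by (ii) and (iii), a random diamond is regular except with probability $O(q^{-j})+o(1)$.

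For a regular diamond, put $Q=P(X_1)\cap P(X_1')$ and
\begin{gather*}
\Theta=s(X_0)-s(X_1')-1,\qquad\Gamma=\dim Q/P(X_0),\\
\Delta=\dim P(X_2)/(P(X_1)+P(X_1')).
\end{gather*}
For other diamonds let these three numbers be $0$. In $M_{X_0}$, the space $Q$ is an intersection of large flats that is properly contained in $P(X_1')$. So its corank is at least $s(X_1')+1$. Lemma \ref{l-large}(a) and the dimension formula give, for regular diamonds,
\begin{equation}\label{e-diamond}
0\leq\Gamma\leq t\Theta,\qquad0\leq\Delta=\Gamma+w(X_1)+w(X_1')-w(X_0)-w(X_2).
\end{equation}

For fixed $j$, all these random variables are bounded integers. Pass to a diagonal subsequence along which their distributions, and the probability of regularity, converge jointly for every $j$. Write $w_j,s_j,\Theta_j,\Delta_j$ for the limits of the expectations at depth $j$. Then
\begin{align*}
\Theta_j&=s_{j+1}-s_j-1+O(jq^{-j}),\\
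\Delta_j&\leq t\Theta_j+(w_j-w_{j-1})-(w_{j+1}-w_j)+O(jq^{-j}).
\end{align*}
Since $s_j\leq j$, the first line shows that $\sum_j\Theta_j$ converges. Coherence gives $w_{j+1}-w_j\geq-O(jq^{-j})$, so the second line shows that $\sum_j\Delta_j$ converges. Call a diamond \emph{perfect} if it is regular and $\Theta=\Delta=0$. The limiting probability $\eta_j$ that a diamond at depth $j$ is not perfect thus tends to $0$ as $j\to\infty$. By \eqref{e-diamond}, a perfect diamond satisfies
\begin{equation}\label{e-perfect}
s(X_0)=s(X_1')+1,\qquad w(X_0)+w(X_2)=w(X_1)+w(X_1').
\end{equation}

There are $q+1\geq3$ spaces strictly between $X_0$ and $X_2$. Choose a third one, $X_1''$, at random. With limiting probability at least $1-6\eta_j$, all ordered pairs from $X_1,X_1',X_1''$ give perfect diamonds. Then \eqref{e-perfect} implies that $(w,s)$ takes the same value at $X_1$ and $X_1'$.

Let $p_1,p_2,\ldots$ be the densities of the level sets of $(w,s)$ at depth $j$. By Lemma \ref{l-expand}(b), the values at $X_1$ and $X_1'$ differ with probability at least $\sum_lp_l(1-p_l)/2\geq(1-\max_lp_l)/2$. So one value $(w_j^*,s_j^*)$ has limiting probability at least $1-12\eta_j$. For large $j$, there are perfect diamonds in which all four spaces have these values. By \eqref{e-perfect} there are integers $a,c,\beta$ such that
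\[ w_j^*=cj+\beta,\qquad s_j^*=j-a\qquad\text{for all large }j. \]
The bounds on $w$ and $s$ give $a\geq0$ and $1\leq c\leq t$.

From now on let $j=j(i)\leq k/2$ tend to infinity. We let it grow so slowly that the following holds whp at each depth $d$ with $j-2\leq d\leq j+1$: a random edge is coherent, and a random $X$ satisfies (i) and
\begin{equation}\label{e-linear}
w(X)=cd+\beta,\qquad s(X)=d-a.
\end{equation}
The integers $a,c,\beta$ do not depend on $i$.

\medskip
$\bullet$ Part 4. Let $X$ be random of depth $j$ or $j+1$. The $q$-matroid $M_X/P(X)$ on $V_X=E/P(X)$ has loop space $\zero$, and whp its rank is at least $j-a$. So whp three random vectors $v_1,v_2,v_3$ have rank $3$ in it.

For $h=1,2$ put $X^{(h)}=X+\langle v_1,\ldots,v_h\rangle$. Whp the dimension goes up at each step, and conditional on this the resulting flag is uniform. So by coherence and \eqref{e-linear}, whp $P(X^{(h)})/P(X)$ is a flat of rank $h$ and dimension $ch$. It contains $v_1,\ldots,v_h$, so it is their closure. By Markov's inequality, whp $M_X/P(X)$ satisfies the hypothesis of Proposition \ref{p-kernel}.

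Call $X$ \emph{typical} if this is the case and \eqref{e-linear} holds. Then the kernel $K_X$ of $M_X/P(X)$ is a field of degree $c$, and $V_X$ is a vector space over it. In particular $b=\beta/c$ is an integer.

Let $L=\F_{q^c}$. For typical $X$ there are $c$ isomorphisms $\iota:K_X\to L$ over $\F$. Each of them makes $V_X$ into an $L$-space, and we view its $L$-dual as a code $C_\iota(X)\subseteq\Hom_\F(E,L)$. We call these $c$ codes the \emph{components} at $X$. Distinct components meet in $\zero$, and at depth $j$ each has dimension $j+b$. Let $S(X)$ be the set of nonzero words in the components. For other $X$, put $S(X)=\emptyset$.

Let $Z\subset X$ be a random edge, with $X$ of depth $j$. Whp it is coherent, both spaces are typical, and $X\not\subseteq P(Z)$. Then the flat $P(X)/P(Z)$ has dimension $c$ over $\F$, so it is the $K_Z$-span of the image of $X$. The field $K_Z$ acts on the quotient $V_X$ and preserves its flats. This gives an embedding $K_Z\to K_X$, which is onto because the fields have the same size. Therefore $S(X)$ consists of the words of $S(Z)$ that vanish on $X$.

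From now on $X$ is random of depth $j$. Lemma \ref{l-glue}, with $L$ identified with $\F^c$, gives a set $S$ of surjective maps $E\to L$ such that
\begin{equation}\label{e-S}
\Ex\,|S(X)\triangle(S\cap\Omega_X)|=o(|L|^j).
\end{equation}
Thus $\Ex\,|S\cap\Omega_X|=(c+o(1))|L|^{j+b}$, and \eqref{e-alpha} gives $|S|=(c+o(1))|L|^{k+b}$.

\medskip
$\bullet$ Part 5. Fix $h$. Choose a random typical $X$, and then $\lambda_1,\ldots,\lambda_h$ independently at random from $S(X)$. We call this \emph{local sampling}. We claim that the tuple $(\lambda_1,\ldots,\lambda_h)$ has total variation distance $o(1)$ from a uniform element of $S^h$.

By \eqref{e-S} the tuple lies in $S^h$ whp. It is also whp surjective as a map $E\to L^h$. Indeed, otherwise $\sum_l\mathrm{Tr}_{L/\F}(\kappa_l\lambda_l)=0$ for some nonzero $\kappa\in L^h$. If $\kappa_l\neq0$, then $\mathrm{Tr}_{L/\F}(\kappa_l\lambda_l)$ is a uniform nonzero $\F$-linear form on $V_X$. So each of the boundedly many $\kappa$ gives such a relation with probability $o(1)$. Finally, a given surjective tuple can only be produced if $X$ lies in its kernel. By \eqref{e-alpha}, it is produced with probability at most
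\[ (1+o(1))\,|L|^{-h(k-j)}\,(c|L|^{j+b})^{-h}=(1+o(1))\,|S|^{-h}. \]
This proves the claim.

Sample $\lambda,\mu,\mu'$ locally. If $\lambda$ and $\mu$ lie in the same component, then $\lambda+\mu$ is almost uniform in it, so it lies in $S$ whp by \eqref{e-S}. If they lie in two given different components, then $\lambda+\mu$ is uniform on a set of $(|L|^{j+b}-1)^2$ maps vanishing on $X$. As $\Ex\,|S\cap\Omega_X|=O(|L|^j)$, it then lies outside $S$ whp. Similarly, if all three words lie in one component and $\kappa\in L$, then whp $\mu+\kappa\mu'$ and $\lambda+\mu+\kappa\mu'$ lie in $S$.

Put $G_\lambda=\{\mu\in S:\lambda+\mu\in S\}$. By the claim, uniform $\lambda,\mu,\mu'\in S$ satisfy
\begin{gather*}
\Pr[\mu\in G_\lambda]=c^{-1}+o(1),\qquad\Pr[\mu,\mu'\in G_\lambda]=c^{-2}+o(1),\\
\Pr[\mu,\mu'\in G_\lambda,\ \mu+\kappa\mu'\notin G_\lambda]=o(1)\quad\text{for each }\kappa\in L.
\end{gather*}
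By the inequalities of Chebyshev and Markov, we can fix $\lambda$ such that $G=G_\lambda$ has size $(1+o(1))|L|^{k+b}$, and whp $\mu+\kappa\mu'\in G$ for all $\kappa$ when $\mu,\mu'\in G$ are random.

A standard argument, going back to Fournier \cite{Fournier}, shows that $G$ is nearly a subspace. For $x\in\Hom_\F(E,L)$ put $\|x\|=|(G+x)\setminus G|/|G|$. This is symmetric and subadditive. There are $\gamma=o(1)$ and $G'\subseteq G$ with $|G\setminus G'|=o(|G|)$ such that $\|\kappa\mu\|\leq\gamma$ for all $\mu\in G'$ and $\kappa\in L$. If $\|x\|\leq2/3$, then $x$ is a difference of two elements of $G$ in at least $|G|/3$ ways. So it is a difference of two elements of $G'$, and $\|\kappa x\|\leq2\gamma$ for all $\kappa$. It follows that
\[ C=\{x:\|x\|\leq1/3\} \]
is an $L$-subspace containing $G'$. Moreover, $(1-2\gamma)|G||C|\leq\sum_x|G\cap(G+x)|=|G|^2$. Hence $|C\triangle G|=o(|G|)$, and $\dim_LC=k+b$ for large $i$.

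We show next that whp $C(X)$ is a component at $X$. Let $x_\iota$ be the fraction of the nonzero words of $C_\iota(X)$ that lie in $C$. For uniform $\mu,\mu'\in S$, the event $\mu\in C$ has probability $c^{-1}+o(1)$. The event $\mu,\mu'\in C$ has probability $c^{-2}+o(1)$, and this remains true if we also ask that $\mu+\mu'\in S$. Computing these three probabilities by local sampling gives
\[ \Ex\sum_\iota x_\iota\to1,\qquad\Ex\Bigl(\sum_\iota x_\iota\Bigr)^2\to1,\qquad\Ex\sum_\iota x_\iota^2\to1. \]
The first two limits show that $\sum x_\iota\to1$ in probability. The last two show that the nonnegative variable $(\sum x_\iota)^2-\sum x_\iota^2$ tends to $0$ in probability. So $\max x_\iota\to1$ in probability, and whp some component is contained in the subspace $C(X)$. By Lemma \ref{l-density}(a), whp $X$ is independent in $M(C)$, which means that $\dim_LC(X)=j+b$. So whp $C(X)$ equals that component. Call $X$ \emph{fine} if it is typical and $C(X)$ is a component.

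The proof of the claim on local sampling also applies with $C(X)$ and $C$ in place of $S(X)$ and $S$. Thus, for fixed $h$ and a random fine $X$,
\begin{equation}\label{e-uniform}
\text{a random element of $C(X)^h$ is within $o(1)$ of uniform on $C^h$.}
\end{equation}

\medskip
$\bullet$ Part 6. Let $X$ be fine. By Proposition \ref{p-kernel}, $M_X/P(X)$ is a $q$-matroid over $L$ of rank $j-a$, on a space whose dual is $C(X)$. Let $N_X$ be the dual $q$-matroid on $C(X)$. Its rank is $\rho=a+b$, which does not depend on $i$. An $L$-subspace of $C(X)$ is independent in $N_X$ if and only if its common kernel is spanning in $M_X$.

We construct a $q$-matroid $N$ of rank $\rho$ on $C$ whose restriction to $C(X)$ whp has rank $\rho$ and is $o(1)$-close to $N_X$. If $\rho=0$, take the $q$-matroid of rank $0$. So let $\rho>0$. For $W$ of depth $j+1$, or fine of depth $j$, put
\[ T(W)=\{\Lambda\in C(W)^\rho:\ \Lambda:E\to L^\rho\text{ is surjective and }s_W(\ker\Lambda)=0\}. \]
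For other $W$ of depth $j$, put $T(W)=\emptyset$. For fine $X$, the set $T(X)$ consists of the tuples that span a basis of $N_X$. Since $c\rho\leq tj$ for large $i$, coherence shows that Lemma \ref{l-glue} applies, with $h=c\rho$ and $m=|L|^{\rho(j+b)}$.

The resulting set $T$ is invariant under $\mathrm{GL}_\rho(L)$, because each $T(X)$ is. So $T\cap C^\rho$ is the set of ordered linear bases of the members of a family $\cD$ of $\rho$-dimensional subspaces of $C$. The lemma says that the expected distance inside $C(X)$ between $\cD$ and $N_X$ is $o(1)$.

Let $U$ be a random $(\rho+2)$-dimensional subspace of $C(X)$. It has boundedly many $\rho$-dimensional subspaces, so whp $\cD$ agrees with the bases of $N_X$ on all of them. In that case $[\zero,U]$ is good for $\cD$. By \eqref{e-uniform}, $U$ is within $o(1)$ of a uniform $(\rho+2)$-dimensional subspace of $C$. So $\cD$ has defect $o(1)$. By \eqref{e-uniform} and Lemma \ref{l-density}(a), its density is at least $1/4-o(1)$. Theorem \ref{t-bounded}, over the field $L$, now gives a $q$-matroid $N$ of rank $\rho$ that is $o(1)$-close to $\cD$. By \eqref{e-uniform} again, it has the required property.

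The nullity of $C$ in $N$ is $k+b-\rho=k-a\leq k$, so $M_k(C,N)$ is defined. Let $B$ be a random $k$-space and let $X\subseteq B$ be random of depth $j$. Whp $X$ is fine. Consider the following statements:
\begin{center}
\begin{tabular}{cl}
(1) & $B\in\cB$, \\
(2) & $B$ is a basis of $M_X$, \\
(3) & $B+P(X)$ is spanning in $M_X$, \\
(4) & $C(B)$ is independent in $N_X$, \\
(5) & $C(B)$ is independent in $N$.
\end{tabular}
\end{center}
The first two are equivalent whp, by (i). The second and third are equivalent except with probability $q^{-t}$, by Lemma \ref{l-large}(b). The third and fourth are equivalent, because the common kernel of $C(B)$ in $V_X$ is the $L$-span of the image of $B$.

To compare the last two, note that every $L$-linear automorphism of $V_X$ lifts to an $\F$-linear automorphism of $E/X$. So, given $X$ and $d=\dim_LC(B)$, the subspace $C(B)$ of $C(X)$ is uniform. If $d>\rho$, both statements are false. For each of the boundedly many $d\leq\rho$, they are equivalent whp by Lemma \ref{l-density}(c).

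Hence the distance between $\cB$ and $M_k(C,N)$ is at most $q^{-t}+o(1)<\delta$. Since $c\leq t$, and $\rho\leq i$ for large $i$, this contradicts the choice of $\cB_i$.
\end{proof}

\section{Independent spaces}

We now deduce the approximate form of \cite[Theorem 3.1]{JP}. For a family $\cI$ of subspaces, let $\cI_d$ be its members of dimension $d$. We do not assume that $\cI$ is closed under taking subspaces.

\begin{theorem}\label{t-indep}
For every $\delta>0$ there is an $\eps>0$ such that the following holds for all $q$ and all $n\geq3$. Let $\cI$ be a family of subspaces of $\F_q^n$ with $\zero\in\cI$. Suppose that, for each $d$, at most a fraction $\eps$ of the intervals $[X,Y]$ with $\dim X=d$ and $\dim Y=d+3$ are bad. Then there is a $q$-matroid $M$ such that $\cI_d$ is $\delta$-close to $\cI_d(M)$ for every $d$.
\end{theorem}
\begin{proof}
We may assume $\delta<1/3$. Let $p_d$ be the density of $\cI_d$. A random interval with prescribed dimensions and length at most $3$ is bad with probability at most $\eps$, since it lies in a random interval of length $3$. The intervals of length $1$ give $p_d\geq p_{d+1}-\eps$. By truncation, an interval that is good for $\cI$ and contains $d$-spaces is good for the family $\cI_d$.

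The proof of \eqref{e-largeq}, with intervals from dimension $d-1$ to $d+1$ in place of windows, gives $p_d(1-p_d)\leq2\eps+2/(q-1)$. So if $q$ is large and $\eps$ is small in terms of $\delta$, then each $p_d$ is within $\delta$ of $0$ or $1$. Those near $1$ form an initial segment, so a uniform $q$-matroid will do. Finitely many $q$ remain, and we treat each separately.

Put $\gamma=\delta/20$ and choose $t\geq2$ with $q^{-t}\leq\gamma$. By Theorem \ref{t-local}(a) and a union bound, a random interval with prescribed dimensions and length at most $2t$ is bad with probability $O_{q,t}(\eps)$. Take $\eps$ so small that this probability is at most $\gamma$, and that Theorem \ref{t-bases} applies to each $\cI_d$ with distance $\gamma$. So either $p_d\leq\gamma$, or $\cI_d$ is $\gamma$-close to a $q$-matroid $M_d$ of rank $d$. In the second case $p_d\geq1/4-\gamma$. Hence the second case occurs exactly for $d=0,\ldots,k$, for some $k$.

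We claim that $\cI_d$ is $11\gamma$-close to $\cI_d(M_e)$ whenever $e-t\leq d\leq e\leq k$. Choose a random interval $[X,Y]$ with $\dim X=\max\{e-t,0\}$ and $\dim Y=\min\{e+t,n\}$. Let $\zeta$ be the distance between $\cI_e$ and $M_e$ inside this interval, so $\Ex\zeta\leq\gamma$. By Lemma \ref{l-density}(a),(b) and Markov's inequality, the following hold except with probability $7\gamma$: the interval is good for $\cI$, the space $X$ is independent and $Y$ is spanning in $M_e$, and $\zeta<1/4$.

In that case the minor of $M_e$ on $Y/X$ has rank $e-\dim X$. Its bases have density at least $1/4$, so $\cI_e$ meets the interval. Thus $\cI$ defines a $q$-matroid of rank at least $e-\dim X$ on $Y/X$. By Lemma \ref{l-density}(c), the distance between $\cI_d$ and $\cI_d(M_e)$ inside the interval is at most $4\zeta$. Averaging proves the claim.

Take $M=M_k$. For $d>k$ we have $p_d\leq\gamma$, and for $k-t\leq d\leq k$ we use the claim with $e=k$. For $d<k-t$ we use it with $e=d+t$. Both $\cI_d(M_e)$ and $\cI_d(M)$ then have density at least $1-\gamma$, so $\cI_d$ is $13\gamma$-close to $\cI_d(M)$.
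\end{proof}

\section{A lower bound}

For Reed--Muller codes, a small rejection probability of the natural local test bounds the distance linearly, with no loss in the degree \cite{BKSSZ,KM}. For $q$-matroids even a polynomial bound is impossible.

\begin{theorem}\label{t-lower}
Let $k,m\geq8$ and $h=\lfloor(k-2)/6\rfloor$. There is a family of $k$-spaces of $\F_q^{m(k+1)}$ with defect at most $2^{k+5}q^{-mh^2}$ that has distance at least $q^{-mk}/4$ from the empty family and from every $q$-matroid of rank $k$.
\end{theorem}

Taking $q=2$, $m=8$ and $k\to\infty$, we see that the $\eps$ of Theorem \ref{t-bases} is at most $\exp(-\Omega(\log^2(1/\delta)))$. Fixing $k$ and letting $m\to\infty$, we see that the best exponent in Theorem \ref{t-bounded} is $O(1/k)$.

\begin{proof}
Write $E=E_1\oplus\cdots\oplus E_{k+1}$ with $\dim E_i=m$. For a set $S$ of indices, let $\pi_S$ be the projection onto $\bigoplus_{i\in S}E_i$. Call $S$ \emph{small} if $|S|\leq h$. Let $\cB$ consist of the $k$-spaces $B$ with $\dim\pi_SB\geq|S|$ for all small $S$.

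We use two facts. First, a random $a\times b$ matrix has rank at most $l\leq\min\{a,b\}$ with probability at most $4q^{-(a-l)(b-l)}$, by a union bound over the $l$-spaces of $\F^a$. Second, the dimension formula for $A+\ker\pi_S$ and $A'+\ker\pi_{S'}$ gives
\begin{equation}\label{e-proj}
\dim\pi_SA+\dim\pi_{S'}A'\geq\dim\pi_{S\cup S'}(A\cap A')+\dim\pi_{S\cap S'}(A+A').
\end{equation}

$\bullet$ The distance. The span of $k$ random vectors violates the condition for a given small set with probability at most $4q^{-6k}$. So $\cB$ has density at least $1/2$.

Let $M$ have rank $k$, and put $H_i=\cl(\ker\pi_{\{i\}})$. If $H_i\neq E$, then $H_i$ contains all summands except $E_i$. If this held for all $i$, then $E\supset H_1\supset H_1\cap H_2\supset\cdots$ would be a strict chain of flats with $k+1$ steps, which is impossible. So some $\ker\pi_{\{i\}}$ is spanning. By Lemma \ref{l-density}(a), $k$ random vectors span a basis of $M$ inside it with probability at least $q^{-mk}/4$. No such basis is in $\cB$.

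$\bullet$ The defect. Let $[X,Y]$ be a bad window. It meets $\cB$, so $\dim\pi_SX\geq|S|-2$ for all small $S$. Call a small set \emph{active} if $\dim\pi_SX<|S|$, and let $U$ be the union of the active sets.

Suppose $U$ is small. Then the members of $\cB$ in the window are its $k$-spaces $B$ with $f(B)=k$, where
\[ f(A)=\min_{S\subseteq U}\,(k-|S|+\dim\pi_SA). \]
By \eqref{e-proj}, Lemma \ref{l-min} applies to $f$. So these $k$-spaces are the bases of a $q$-matroid that lie in the window, and the window is good. Hence $|U|>h$.

Form a union $W$ of active sets, adding one at a time, until $h<|W|\leq2h$. If the set $S$ adds $a\geq1$ indices to $W$, then by \eqref{e-proj} it raises $\dim\pi_WX$ by at most
\[ \dim\pi_SX-\dim\pi_{S\cap W}X\leq(|S|-1)-(|S\cap W|-2)=a+1\leq2a. \]
So in the end $\dim\pi_WX\leq4h$. For a fixed $W$ with $|W|>h$, the span of $k-2\geq6h$ random vectors has this property with probability at most $4q^{-2h(mh-4h)}\leq4q^{-mh^2}$. Conditioning on linear independence costs a factor of at most $4$, and there are at most $2^{k+1}$ sets $W$.
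\end{proof}

\section{Further research directions}

The true dependence of $\eps$ on $\delta$ in Theorem \ref{t-bases} is left open. Is the rate $\exp(-\Omega(\log^2(1/\delta)))$ from Theorem \ref{t-lower} the right one? Explicit bounds for $R$ would be of interest as well. For fixed rank, the best exponent is of order between $1/k^2$ and $1/k$.

For fixed $q$, a window contains a bounded number of $k$-spaces. So Theorem \ref{t-bases}, together with an estimate of the density, shows that being the family of bases of a $q$-matroid can be tested with a number of membership queries that is independent of $n$ and $k$. Tidor and Zhao \cite{TZ} proved a general testability theorem for linear-invariant hereditary properties of functions on $\F_p^n$. One may ask for a counterpart for families of $k$-spaces, uniform in $k$, that covers all properties inherited by intervals.

Finally, Jany, Jurrius and Pendavingh \cite{JJP} bound the number of $q$-matroids and pose conjectures on its growth. Corollary \ref{c-structure} describes a $q$-matroid up to a small fraction of its bases. A version in which $\delta$ tends to zero at an explicit rate as $n$ grows might help to describe the typical $q$-matroid.

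\end{document}
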